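\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MY}{\mathrm{MY}}

\title[Linear Chern class inequalities for minimal varieties]
{The classification of linear Chern class inequalities for minimal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

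\begin{abstract}
We determine all linear inequalities between the orbifold Chern numbers of
$n$-dimensional minimal varieties with terminal quotient singularities. For
every $n\ge2$, they are generated by $K_X^n\ge0$ and the Miyaoka--Yau
inequality. We also show that a polynomial of degree $k$ in the Chern classes
that is nonnegative against ample divisors on all smooth minimal varieties of
general type is a combination of $c_1^k$ and $c_1^{k-2}c_2$. Thus Miyaoka's
inequality has no analogue for higher Chern classes. We prove the corresponding
results for varieties with nef anti-canonical divisor and for Calabi--Yau
manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inequality $3c_2\ge c_1^2$ for surfaces of general type \cite{Miy77,Yau77}
has two well-known extensions to a minimal variety $X$ of dimension $n$. One is
\emph{Miyaoka's inequality} \cite{Miy87},
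\begin{equation}\label{eq-Miyaoka}
\big(3c_2(X)-c_1(X)^2\big)\cdot H_1\cdots H_{n-2}\ge0,
\end{equation}
where the $H_i$ are ample divisors. The other is the \emph{Miyaoka--Yau
inequality} \cite{Yau77,GT22},
\begin{equation}\label{eq-MY}
\big(2(n+1)c_2(X)-nc_1(X)^2\big)\cdot K_X^{n-2}\ge0.
\end{equation}
Much work has gone into weakening their hypotheses; see
\cite{IMM25,ZZZ25,Lan26}. In particular, Iwai, Jinnouchi and Zhang \cite{IJZ26}
extended \eqref{eq-Miyaoka} to singular varieties in Fujiki's class, together
with the semipositivity of $c_2$ when $-K_X$ is nef.

These inequalities see very little of the Chern classes of $X$. An $n$-fold has
one Chern number for each partition of $n$, and \eqref{eq-MY} involves two of
them. One would like to know what the nefness of $\pm K_X$ says about $c_3$,
$c_4$, $c_2^2$, and so on. For ample vector bundles, Fulton and Lazarsfeld
\cite{FL83} answered the analogous question: the numerically positive
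polynomials are generated by the Schur polynomials, one for each partition. For
manifolds of fixed dimension with \emph{ample} canonical divisor, Du and Sun
\cite{DS17} bounded every Chern number linearly by $K_X^n$, answering a
question that goes back to Hunt \cite{Hun89}. In this paper we show that the
answer for minimal varieties is quite different: the higher Chern classes
satisfy no linear inequality at all.

Let $\Lambda_k$ be the degree $k$ part of $\Lambda:=\R[c_1,c_2,\ldots]$, where
$\deg c_i=i$. We put
\[
K:=-c_1\in\Lambda_1,\qquad
\MY_n:=\big(2(n+1)c_2-nc_1^2\big)K^{n-2}\in\Lambda_n .
\]
If $X$ is a projective variety with quotient singularities and $P\in\Lambda$,
then $P(X)$ denotes the value of $P$ on the orbifold Chern classes of $X$. We
call $X$ \emph{minimal} if it is terminal and $K_X$ is nef. Our first result
lists all linear inequalities between Chern numbers.

\begin{thm}\label{thm-numbers}
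Let $n\ge2$ and $P\in\Lambda_n$. The following are equivalent.
\begin{enumerate}[label=$(\arabic*)$]
\item $P(X)\ge0$ for every $n$-dimensional minimal variety $X$ with quotient
singularities.
\item $P=aK^n+b\,\MY_n$ for some real numbers $a,b\ge0$.
\end{enumerate}
\end{thm}

The only singularity needed in the proof is $(\C^4/\pm1)\times\C^{n-4}$.
For inequalities of the shape \eqref{eq-Miyaoka}, smooth varieties already
suffice once the dimension is large enough. We say that $P\in\Lambda_k$ is
\emph{nonnegative on} a variety $X$ of dimension $n\ge k$ if
\[
P(X)\cdot H_1\cdots H_{n-k}\ge0
\quad\text{for all ample divisors } H_1,\ldots,H_{n-k}.
\]

\begin{thm}\label{thm-classes}
Let $k\ge2$, and let $\cV$ be one of the following classes:
\begin{enumerate}[label=$(\arabic*)$]
\item minimal varieties with quotient singularities of a fixed dimension
$n\ge k$;
\item smooth minimal varieties of a fixed dimension $n\ge k+4$;
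\item smooth minimal varieties of general type of all dimensions $n\ge k$.
\end{enumerate}
Then there is a constant $\lambda=\lambda(k,\cV)$ with
$\frac13\le\lambda\le\frac{k}{2(k+1)}$ such that $P\in\Lambda_k$ is nonnegative
on all members of $\cV$ if and only if
\[
P=aK^k+b\,(c_2-\lambda c_1^2)K^{k-2}\quad\text{for some } a,b\ge0.
\]
In particular, no such $P$ involves $c_2^2$ or any $c_i$ with $i\ge3$.
\end{thm}

We do not determine $\lambda$ for $2<k<n$. Inequalities interpolating between
\eqref{eq-Miyaoka} and \eqref{eq-MY} are studied in \cite{CL07,Mul26}, and
Theorem~\ref{thm-classes} shows that this interpolation is all that remains of
the problem. When $-K_X$ is nef, we obtain the exact answer in every degree.

\begin{thm}\label{thm-anti}
Let $2\le k\le n$ and $P\in\Lambda_k$.
\begin{enumerate}[label=$(\arabic*)$]
\item $P$ is nonnegative on all $n$-dimensional projective varieties with
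quotient singularities and nef anti-canonical divisor if and only if
\[
P=a\,c_1^k+b\,c_1^{k-2}c_2\quad\text{for some } a,b\ge0.
\]
\item Suppose that $P$ is nonnegative on all weak Fano manifolds of dimension
at least $k$, or on all projective manifolds with nef anti-canonical divisor of
some fixed dimension at least $k+4$. Then $P$ is a linear combination of
$c_1^k$ and $c_1^{k-2}c_2$.
\end{enumerate}
\end{thm}

So, for varieties with quotient singularities and nef anti-canonical divisor,
every linear Chern class inequality follows from the nefness of $c_1$ and
\cite[Theorem~1.3]{IJZ26}. Finally, on Calabi--Yau manifolds nothing of degree
three or more has a sign.

\begin{thm}\label{thm-CY}
Let $P\in\R[c_2,c_3,\ldots]$ be nonzero and homogeneous of degree $k\ge3$. Then
there are a projective manifold $X$ of dimension $k+4$ with trivial canonical
bundle and ample divisors $H_1,\ldots,H_4$ such that
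$P(X)\cdot H_1H_2H_3H_4<0$. There is also a $k$-dimensional projective variety
$X'$ with terminal quotient singularities and trivial canonical divisor such
that $P(X')<0$.
\end{thm}

In Theorems~\ref{thm-numbers}--\ref{thm-anti}, the validity of the listed
inequalities comes from the works cited above. What is new is that the lists
are complete.

The proof goes as follows. The Chern numbers of a variety, taken against a
product of nef divisors, define an element of a graded polynomial ring, and
products of varieties give products of elements. Hence the directions in which
both signs occur form an ideal. It is then enough to find two kinds of
Calabi--Yau examples. First, in each degree $j\ge3$ we need both signs of the
$j$-th Chern character. We obtain them from double covers and a construction of
Borcea--Voisin type. Second, we need three examples that positively span the
plane of Chern numbers $(c_2^2,c_4)$. Smooth Calabi--Yau fourfolds cannot do
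this, because they have $\chi(\cO_X)\ge0$. The key point is that the crepant
resolution of $\frac14(1,1,1,1)$ contributes negatively to $c_2^2$. We isolate
this contribution on a terminal fourfold, and also, by means of a mixed
polarization, on a smooth eightfold built from four K3 surfaces. Letting the
dimension grow makes the canonical divisor big at a negligible numerical cost.

The use of well-chosen generators of a bordism ring to classify combinations of
Chern numbers follows Kotschick \cite{Kot12}. Calabi--Yau generators of
$SU$-bordism were found by Limonchenko, L\"u and Panov \cite{LLP17}, and the
question of their signs is raised in \cite{CLP19}. The quotients in
Section~\ref{sec-quotients} are variants of constructions in
\cite{Bea83,Voi93,Bor97,CH07}.

\section{Preliminary results}\label{sec-pre}

\subsection{Notation and conventions}
All varieties are normal, projective and defined over $\C$, and have at most
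quotient singularities. Such a variety $X$ has a unique orbifold structure
whose local groups act freely in codimension one. We write $\cT_X$ for its
orbifold tangent bundle and $c_i(X)\in H^{2i}(X,\R)$ for the Chern classes of
$\cT_X$. The class $c_2(X)$ is written $\widehat c_2(X)$ in \cite{IJZ26}. We
often omit pull-backs from the notation.

Let $s_j\in\Lambda_j$ be the $j$-th power sum of the Chern roots, so that
$s_j=j!\,\mathrm{ch}_j$. Then $\Lambda=\R[s_1,s_2,\ldots]$, with $s_1=c_1$ and
$s_2=c_1^2-2c_2$.

\subsection{Known inequalities}
We use the following results. The passage from ample to nef divisors is by
continuity.

\begin{thm}\label{thm-known}
Let $X$ have dimension $n\ge2$, and let $H_1,\ldots,H_{n-2}$ be nef divisors.
\begin{enumerate}[label=$(\arabic*)$]
\item {\rm(\cite{Miy87}, \cite[Theorem~1.1]{IJZ26})} If $X$ is minimal, then
\eqref{eq-Miyaoka} holds.
\item {\rm(\cite{GT22})} If $K_X$ is nef, then $\MY_n(X)\ge0$.
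\item {\rm(\cite[Theorem~1.3]{IJZ26}, see also \cite{Ou23})} If $-K_X$ is nef,
then $c_2(X)\cdot H_1\cdots H_{n-2}\ge0$.
\end{enumerate}
\end{thm}

Smooth compact ball quotients $B$ exist in every dimension $n$ \cite{Bor63}.
They have ample canonical divisor, and $\MY_n(B)=0$ by Hirzebruch
proportionality.

\subsection{The ring of Chern numbers}
Let $A:=\R[t_1,t_2,\ldots]$ with $\deg t_j=j$. We identify $A_k$ with the dual
of $\Lambda_k$ by setting, in multi-index notation,
\[
\langle s^{\alpha},t^{\alpha}\rangle=\alpha!,\qquad
\langle s^{\alpha},t^{\alpha'}\rangle=0\quad(\alpha\ne\alpha').
\]

\begin{defn}
A \emph{polarized variety of degree $k$} is a pair $(X,\Omega)$, where $\Omega$
is a product of $\dim X-k$ nef divisors on $X$. Its \emph{class} is
\[
[X,\Omega]:=\int_X\exp\Big(\sum_{j\ge1}t_js_j(X)\Big)\cdot\Omega\ \in A_k .
\]
If $\dim X=k$, we simply write $[X]$.
\end{defn}

By construction $\langle P,[X,\Omega]\rangle=P(X)\cdot\Omega$ for
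$P\in\Lambda_k$. By continuity, this number is nonnegative whenever $P$ is
nonnegative on $X$. Since $s_j(X\times X')=s_j(X)+s_j(X')$, we have
\begin{equation}\label{eq-product}
[X\times X',\Omega\cdot\Omega']=[X,\Omega]\cdot[X',\Omega'].
\end{equation}
If $\Theta$ is an ample divisor on an abelian variety $T$, then
$[T,\Theta^{\dim T}]$ is a positive constant. Taking the product with $T$
therefore raises the dimension and changes the class only by a positive factor.

\section{Chern classes of cyclic quotients of products}\label{sec-quotients}

In this section we construct the examples and compute their Chern numbers.

\subsection{The construction}

\begin{defn}
Let $m\ge2$. A \emph{$\mu_m$-manifold} is a projective manifold $Y$ with an
action of $\mu_m$ whose fixed locus is a nonempty smooth divisor $R_Y$, such
that each $\zeta\in\mu_m$ acts on the normal bundle of $R_Y$ as multiplication
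by $\zeta$. It is \emph{semi-free} if the action on $Y\setminus R_Y$ is free.
\end{defn}

Our basic example is the cyclic cover $Y=Y_m(N,d)$ of $\PP^N$ of degree $m$,
branched along a smooth hypersurface of degree $md$. It is semi-free. Let $H$
be the pull-back of the hyperplane class. As $Y$ is a hypersurface of class
$mdH$ in the total space of $\cO_{\PP^N}(d)$, we have
\begin{equation}\label{eq-cover}
H^N=m,\qquad R_Y=dH,\qquad s_j(Y)=\big(N+1+(1-m^j)d^j\big)H^j .
\end{equation}
Moreover $K_Y\sim\kappa H$, where $\kappa=(m-1)d-N-1$.

\begin{setup}\label{setup}
Let $Y_1,\ldots,Y_m$ be $\mu_m$-manifolds; the number of factors is the order
of the group. Let $R_i\subset\prod_l Y_l$ be the inverse image of $R_{Y_i}$.
Let $\pi\colon W\to\prod_l Y_l$ be the blow-up of $R_1\cap\cdots\cap R_m$, with
exceptional divisor $E$, and let $R_i'$ be the strict transform of $R_i$. The
diagonal action of $\mu_m$ lifts to $W$. We set
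\[
X=Y_1*\cdots*Y_m:=W/\mu_m,
\]
and write $q\colon W\to X$ for the quotient map.
\end{setup}

\begin{lem}\label{lem-star}
Under Setup~\ref{setup}, the following statements hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $X$ is smooth along $q(E)$. If all $Y_i$ are semi-free, then $X$ is
smooth.
\item $q^*K_X=\pi^*\sum_iK_{Y_i}$. If all $K_{Y_i}$ are trivial, so is $K_X$.
\item For $j\ge1$ we have $q^*s_j(X)=\sum_is_j(Y_i)+\delta_j$, where
\[
\delta_j:=(mE)^j+\sum_{i=1}^m\big((R_i-E)^j-R_i^j\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near a point of $\bigcap R_i$, choose coordinates $(u_1,\ldots,u_m,v)$ in
which $R_i=\{u_i=0\}$ and $\zeta$ acts by $(u,v)\mapsto(\zeta u,v)$. A typical
chart of $W$ has coordinates $e=u_1$, $w_i=u_i/u_1$ for $i\ge2$, and $v$. The
group acts only on $e$, so $(e^m,w_2,\ldots,w_m,v)$ are coordinates on $X$. If
all $Y_i$ are semi-free, then the action on $W\setminus E$ is free.

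(2) On $W\setminus E$ the action is free in codimension one, because a
nontrivial element acts nontrivially on each of the $m\ge2$ factors. Hence
\[
q^*K_X+(m-1)E=K_W=\pi^*\textstyle\sum_iK_{Y_i}+(m-1)E .
\]
A holomorphic volume form on $Y_i$ is multiplied by $\zeta$ under the action of
$\zeta$, as one sees at a point of $R_{Y_i}$. The product of $m$ such forms is
invariant, and it descends to a trivialization of $K_X$.

(3) Put $D=\sum R_i$ and $D'=E+\sum R_i'$. The center of $\pi$ is a stratum of
$D$, so $\cT_W(-\log D')=\pi^*\cT_{\prod Y_l}(-\log D)$. We have exact
sequences
\begin{gather*}
0\to\cT_{\prod Y_l}(-\log D)\to\cT_{\prod Y_l}\to
\bigoplus_i\cO_{R_i}(R_i)\to0,\\
0\to\cT_W(-\log D')\to q^*\cT_X\to
\cO_{mE}(mE)\oplus\bigoplus_i\cO_{R_i'}(R_i')\to0 .
\end{gather*}
The second is the pull-back of the corresponding sequence for $(X,q(D'))$. It
is checked in the coordinates of (1) near $E$, and away from $E$ we have
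$q^*\cT_X=\cT_W$. Now take Chern characters, using $R_i'=R_i-E$ and
$\mathrm{ch}\,\cO_G(G)=e^G-1$ for an effective divisor $G$.
\end{proof}

If $Y_i=Y_m(N,d)$, then $X$ maps to the corresponding $\PP^N$. We denote by
$H_i$ the pull-back of the hyperplane class to $X$. It is nef.

\subsection{Quotients of order two}
Let $m=2$ in Setup~\ref{setup}, and put $a=R_1$ and $b=R_2$. The involution of
$Y_1$ induces an involution of $X=Y_1*Y_2$. A point $q(w)$ is fixed exactly
when $w$ is fixed by the lift of the involution of $Y_1$ or of $Y_2$. On the
$\PP^1$-bundle $E$, these lifts fix only the two sections $E\cap R_i'$. So the
fixed locus is the disjoint union of the smooth divisors $q(R_1')$ and
$q(R_2')$. Thus $X$ is again a $\mu_2$-manifold, and
\begin{equation}\label{eq-RX}
q^*R_X=a+b-2E .
\end{equation}

Since $R_1'\cap R_2'=\emptyset$, we have $(E-a)(E-b)=0$. Also $\pi_*1=1$ and
$\pi_*E=0$. Let $f(E)$ be a polynomial whose coefficients are pulled back from
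$Y_1\times Y_2$. Reducing $f$ modulo $(E-a)(E-b)$ gives
\begin{equation}\label{eq-push}
\pi_*f(E)=\frac{bf(a)-af(b)}{b-a},
\end{equation}
where the division is carried out formally. In particular,
\begin{equation}\label{eq-delta}
\pi_*\delta_j=b(b-a)^{j-1}+a(a-b)^{j-1}-a^j-b^j
-2^j\sum_{i=1}^{j-1}a^ib^{j-i}.
\end{equation}
From $\delta_2=4(a+b)E-6ab$, $\pi_*E^2=-ab$ and \eqref{eq-RX}, we also get
\begin{equation}\label{eq-delta2}
\begin{gathered}
\pi_*\delta_2=-6ab,\qquad \pi_*q^*R_X^2=(a-b)^2,\\
\pi_*\delta_2^2=36a^2b^2-16ab(a+b)^2.
\end{gathered}
\end{equation}

\begin{prop}\label{prop-positive}
Let $j\ge3$. Let $Y'=Y_2(N',d')$ and $Y=Y_2(N,d)$, where $N'\ge1$ and
$N\ge j-2$. Set
\[
X:=(Y'*Y')*Y,\qquad \Omega:=H_1^{N'-1}H_2^{N'-1}H_3^{N-j+2}.
\]
Then $(X,\Omega)$ is a smooth polarized variety of degree $j$, and
\[
s_j(X)\cdot\Omega=4\gamma_j\,d'^2d^{j-2},\qquad
\gamma_j:=2^j-\binom{j-1}{2}-(-1)^j(j-1)>0 .
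\]
If $j=4$, then
\[
s_2(X)^2\cdot\Omega=8d'^2\big(7d^2-3(N+1)\big),\qquad
s_4(X)\cdot\Omega=40d'^2d^2 .
\]
\end{prop}

\begin{proof}
Put $S:=Y'*Y'$. The map $S\to\PP^{N'}\times\PP^{N'}$ is invariant under the
involution of $S$, so $H_1$ and $H_2$ are defined on $X$. Set
$\Omega_S:=H_1^{N'-1}H_2^{N'-1}$ and $\Omega_Y:=H_3^{N-j+2}$.

On $Y'\times Y'$, only classes of bidegree $(1,1)$ pair nontrivially with
$\Omega_S$, and $ab\cdot\Omega_S=4d'^2$. Since $q$ has degree two,
Lemma~\ref{lem-star} and \eqref{eq-delta2} give
\begin{equation}\label{eq-S}
R_S^2\cdot\Omega_S=-4d'^2,\qquad s_2(S)\cdot\Omega_S=-12d'^2 .
\end{equation}

On $S\times Y$, only classes of bidegree $(2,j-2)$ pair nontrivially with
$\Omega=\Omega_S\Omega_Y$. Thus $s_j(S)$ and $s_j(Y)$ do not contribute to
$s_j(X)\cdot\Omega$. The coefficient of $a^2b^{j-2}$ in \eqref{eq-delta} is
$-\gamma_j$, so
\[
s_j(X)\cdot\Omega
=-\tfrac12\gamma_j\,(R_S^2\cdot\Omega_S)(R_Y^{j-2}\cdot\Omega_Y)
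=4\gamma_j\,d'^2d^{j-2}.
\]
We have $\gamma_j\ge2^j-\binom j2>0$ and $\gamma_4=10$.

Let $j=4$, and expand $(s_2(S)+s_2(Y)+\delta_2)^2$. The terms linear in
$\delta_2$ push forward to classes of bidegree $(3,1)$ and $(1,3)$, so they do
not contribute. The coefficient of $a^2b^2$ in $\pi_*\delta_2^2$ is $4$. Hence
\[
s_2(X)^2\cdot\Omega=(s_2(S)\cdot\Omega_S)(s_2(Y)\cdot\Omega_Y)
+2(R_S^2\cdot\Omega_S)(R_Y^2\cdot\Omega_Y).
\]
By \eqref{eq-cover}, $s_2(Y)\cdot\Omega_Y=2(N+1)-6d^2$ and
$R_Y^2\cdot\Omega_Y=2d^2$. Substituting these and \eqref{eq-S} finishes the
proof.
\end{proof}

\subsection{Quotients of order four}
The next examples have negative $c_2^2$. The polarization cuts each factor down
to a curve, so the higher Chern characters of the factors disappear and only
the exceptional divisor contributes.

\begin{prop}\label{prop-negative}
Put $z_0:=-50t_2^2-65t_4\in A_4$.
\begin{enumerate}[label=$(\arabic*)$]
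\item Let $Y=Y_4(N,d)$ and $\kappa=3d-N-1$. Set $X:=Y*Y*Y*Y$ and
$\Omega:=(H_1H_2H_3H_4)^{N-1}$. Then $X$ is smooth, and
\[
[X,\Omega]=(4d)^4z_0+64\kappa^4t_1^4 .
\]
\item Let $C=\C/\Z[\sqrt{-1}]$, with its natural action of $\mu_4$. Then
$X:=C*C*C*C$ is a fourfold with terminal quotient singularities and trivial
canonical divisor, and $[X]=16z_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We compute in $H^*(W,\R)$ modulo the ideal of classes annihilated by
$\Omega$. This ideal contains $H_i^2$. It also contains $H_iE$, because
$H_i^N|_E$ is pulled back from $R_Y$, which has dimension $N-1$. By
\eqref{eq-cover} and Lemma~\ref{lem-star},
\[
q^*s_1(X)=-\kappa\sum_iH_i,\qquad
q^*s_j(X)\equiv\big(4^j+4(-1)^j\big)E^j\quad(j\ge2).
\]
In particular $q^*s_2(X)\equiv20E^2$ and $q^*s_4(X)\equiv260E^4$. Put
$r:=R_Y\cdot H^{N-1}=4d$. The center of $\pi$ has codimension four, so
$E^4\cdot\Omega=-R_1R_2R_3R_4\cdot\Omega=-r^4$. Dividing by $\deg q=4$, we
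obtain
\[
s_2(X)^2\cdot\Omega=-100r^4,\qquad s_4(X)\cdot\Omega=-65r^4,\qquad
s_1(X)^4\cdot\Omega=4!\cdot4^3\kappa^4 .
\]
The numbers $s_1^2s_2\cdot\Omega$ and $s_1s_3\cdot\Omega$ vanish because
$H_iE\equiv0$. This proves (1).

(2) The curve $C$ is a $\mu_4$-manifold, and $R_C$ consists of two points. The
points of $W\setminus E$ with nontrivial stabilizer are the $4^4-2^4=240$
two-torsion points of $C^4$ that are not fixed by $\mu_4$. So $X$ has $120$
singular points, all of type $\C^4/\pm1$, and these are terminal. The canonical
divisor is trivial by Lemma~\ref{lem-star}. Since $s_j(C)=0$ and $R_iE=0$, the
computation in (1) applies with $\Omega=1$, $\kappa=0$ and $r=2$.
\end{proof}

\begin{rem}
For $(N,d)=(2,1)$, the surface $Y$ in (1) is a quartic K3 surface. Then $X$ is
a smooth eightfold with trivial canonical bundle, and
$c_2(X)^2\cdot H_1H_2H_3H_4=-6400$.

One can check (2) against the orbifold Riemann--Roch formula. When $c_1=0$ we
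have $\mathrm{td}_4=(5s_2^2+2s_4)/5760$, so $\mathrm{td}_4(X)=-7/4$. Each
singular point contributes $1/32$, and indeed
$-7/4+120/32=2=\chi(\cO_X)$.
\end{rem}

\section{Test systems and proofs of main results}\label{sec-proofs}

\subsection{Test systems}

\begin{defn}\label{defn-test}
A \emph{test system} consists of elements $x\in A_1$, $y_2\in A_2$,
$y_j^+,y_j^-\in A_j$ for $j\ge3$, and $z\in A_4$, with the following
properties.
\begin{enumerate}[label=$(\arabic*)$]
\item $x$ is a nonzero multiple of $t_1$, and $y_2$ is a negative multiple of
$t_2$.
\item $y_j^\pm$ does not involve $t_1$, and
$\langle s_j,y_j^-\rangle<0<\langle s_j,y_j^+\rangle$.
\item $y_4^+$ and $y_4^-$ are linearly independent, and
$z+a_+y_4^++a_-y_4^-=0$ for some $a_+,a_->0$.
\end{enumerate}
A \emph{test monomial} is a product of these elements in which $z$ occurs at
most once.
\end{defn}

\begin{lem}\label{lem-test}
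Let $k\ge2$ and $P\in\Lambda_k$. Suppose that, for some test system,
$\langle P,u\rangle\ge0$ for all test monomials $u$ of degree $k$. Then $P$ is
a linear combination of $c_1^k$ and $c_1^{k-2}c_2$.
\end{lem}

\begin{proof}
Extend $\langle P,\cdot\rangle$ to $A$ by zero in degrees other than $k$. Let
$M$ be the set of test monomials without the factor $z$, including $1$. The
elements $x,y_2,y_3^+,y_4^+,\ldots$ generate the algebra $A$, since the one of
degree $j$ has nonzero coefficient of $t_j$. Hence $M$ spans $A$.

For $u\in M$, we have
\[
\langle P,uz\rangle+a_+\langle P,uy_4^+\rangle+a_-\langle P,uy_4^-\rangle=0 .
\]
All three terms are nonnegative, so they all vanish. The elements $y_4^\pm$
form a basis of $\R t_2^2\oplus\R t_4$. Therefore $P$ vanishes on the ideal
$(t_2^2)$.

Set $I_2:=(t_2^2)$ and $I_j:=(t_2^2,t_3,\ldots,t_j)$ for $j\ge3$. Let $j\ge3$,
and assume that $P$ vanishes on $I_{j-1}$. Every monomial of degree $j$ in
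$t_2,t_3,\ldots$ other than $t_j$ lies in $I_{j-1}$. Thus, for $u\in M$,
\[
0\le\langle P,uy_j^\pm\rangle=\langle s_j,y_j^\pm\rangle\,\langle P,ut_j\rangle .
\]
The two numbers $\langle s_j,y_j^\pm\rangle$ have opposite signs, so
$\langle P,ut_j\rangle=0$. Hence $P$ vanishes on $I_j$.

By induction, $P$ vanishes on all monomials in the $t_j$ except possibly
$t_1^k$ and $t_1^{k-2}t_2$. This means that $P$ is a combination of $s_1^k$ and
$s_1^{k-2}s_2$.
\end{proof}

For $w\in\R t_2^2\oplus\R t_4$, we call
$(\langle s_2^2,w\rangle,\langle s_4,w\rangle)$ the \emph{coordinates} of $w$.
The coordinates of $-z_0$ are $(100,65)$. So if $z$ is a positive multiple of
$z_0$, then Definition~\ref{defn-test}~(3) holds as soon as the coordinates
$(\xi_\pm,\eta_\pm)$ of $y_4^\pm$ satisfy
\begin{equation}\label{eq-slopes}
\xi_+,\xi_->0\quad\text{and}\quad
\frac{\eta_-}{\xi_-}<\frac{13}{20}<\frac{\eta_+}{\xi_+}.
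\end{equation}
In all our test systems, $x$ is either the class $-2t_1$ of a curve of genus
two or the class $2t_1$ of $\PP^1$.

\begin{prop}\label{prop-CY-system}
For either choice of $x$, there is a test system with the following properties.
\begin{enumerate}[label=$(\arabic*)$]
\item $y_2$ and $y_j^\pm$ are the classes of projective manifolds with trivial
canonical bundle, of dimension $2$ and $j$ respectively.
\item Up to positive factors, $z$ is the class of a fourfold with terminal
quotient singularities and trivial canonical divisor, and also the class of a
smooth polarized eightfold with trivial canonical bundle.
\end{enumerate}
\end{prop}

\begin{proof}
For $j\ge1$, the $j$-fold $V_j:=Y_2(j,j+1)$ has trivial canonical bundle. Set
\[
y_2:=[V_2],\qquad y_j^-:=[V_j],\qquad y_j^+:=[(V_1*V_1)*V_{j-2}],\qquad
z:=z_0 .
\]
Property (1) follows from Lemma~\ref{lem-star}. Property (2) follows from
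Proposition~\ref{prop-negative}, with $(N,d)=(2,1)$ for the eightfold. None of
these classes involves $t_1$. The signs required in
Definition~\ref{defn-test} follow from \eqref{eq-cover} and
Proposition~\ref{prop-positive}. By the same formulas, the coordinates of
$y_4^-$ are $(9800,-18740)$ and those of $y_4^+$ are $(1728,1440)$. As
$1440/1728=5/6>13/20$, condition \eqref{eq-slopes} holds.
\end{proof}

\begin{prop}\label{prop-big-system}
Let $\kappa\in\{1,-1\}$ and $x=-2\kappa t_1$. There is a test system containing
$x$ in which every test monomial is a limit of positive multiples of classes
$[X,\Omega]$, with $X$ smooth and $\kappa K_X$ nef and big.
\end{prop}

\begin{proof}
By \eqref{eq-product}, it is enough to obtain each member of the system as such
a limit. This is clear for $x$.

For large $d$, let $Y:=Y_2(N,d)$ with $N=d-1-\kappa$. Then $K_Y\sim\kappa H$,
and \eqref{eq-cover} becomes
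\begin{equation}\label{eq-limit}
R_Y=dH,\qquad s_1(Y)=-\kappa H,\qquad
s_i(Y)=\big((1-2^i)d^i+d-\kappa\big)H^i .
\end{equation}
For $j\ge2$, it follows that $d^{-j}[Y,H^{N-j}]$ converges as $d\to\infty$. The
limit does not involve $t_1$, and its pairing with $s_j$ is $2(1-2^j)<0$. We
call this limit $y_2$ if $j=2$, and $y_j^-$ if $j\ge3$. The coordinates of
$y_4^-$ are $(18,-30)$.

For $j\ge3$, let $(X,\Omega)$ be as in Proposition~\ref{prop-positive}, with
$Y'=Y$. Applying Lemma~\ref{lem-star}~(2) twice, we see that $\kappa K_X$ is
nef and big. Let $Q$ be a monomial of degree $j-e$ in $s_2,s_3,\ldots$. We
apply Lemma~\ref{lem-star}, \eqref{eq-RX} and \eqref{eq-push} twice, noting
that $\delta_1=0$. This gives
\[
(s_1^eQ)(X)\cdot\Omega=\frac14\int_{Y\times Y\times Y}
(-\kappa)^e(H_1+H_2+H_3)^e\cdot\widetilde Q\cdot\Omega .
\]
Here $\widetilde Q$ is a homogeneous polynomial of degree $j-e$ in the classes
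$R_Y$ and $s_i(Y)$ of the three factors, whose coefficients do not depend on
$d$. The only monomial in $H_1,H_2,H_3$ that pairs nontrivially with $\Omega$
is $H_1H_2H_3^{j-2}$, and the pairing is $8$. By \eqref{eq-limit}, the number
above is thus a polynomial in $d$ of degree at most $j-e$. Hence
$d^{-j}[X,\Omega]$ converges to an element $y_j^+$ that does not involve $t_1$.
By Proposition~\ref{prop-positive}, $\langle s_j,y_j^+\rangle=4\gamma_j>0$, and
the coordinates of $y_4^+$ are $(56,40)$. As $40/56=5/7>13/20$, condition
\eqref{eq-slopes} holds.

Finally, let $(X,\Omega)$ be as in Proposition~\ref{prop-negative}~(1), with
$N=3d-1-\kappa$. Then $\kappa K_X$ is nef and big, and $(4d)^{-4}[X,\Omega]$
converges to $z:=z_0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-numbers}--\ref{thm-CY}}
We start with the case of nef canonical divisor.

\begin{proof}[Proof of Theorem~\ref{thm-classes}]
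Define
\[
\lambda:=\inf\frac{c_2(X)\cdot K_X^{k-2}\cdot\Omega}{K_X^k\cdot\Omega},
\]
where $X$ runs through $\cV$, and $\Omega$ runs through the products of ample
divisors with $K_X^k\cdot\Omega>0$. Theorem~\ref{thm-known}~(1) gives
$\lambda\ge1/3$. A $k$-dimensional ball quotient, multiplied by an abelian
variety in cases (1) and (2), gives $\lambda\le k/(2(k+1))$.

The polynomial $K^k$ is nonnegative on $\cV$. So is
$(c_2-\lambda c_1^2)K^{k-2}$: this follows from the definition of $\lambda$ if
$K_X^k\cdot\Omega>0$, and from Theorem~\ref{thm-known}~(1) if
$K_X^k\cdot\Omega=0$.

Conversely, let $P$ be nonnegative on $\cV$, and take $x=-2t_1$. In cases (1)
and (2) we use the test system of Proposition~\ref{prop-CY-system}. We
represent $z$ by the terminal fourfold in case (1), and by the smooth eightfold
in case (2). Recall that $z$ occurs at most once in a test monomial. By
\eqref{eq-product}, a test monomial of degree $k$ is therefore a positive
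multiple of $[X,\Omega]$, where $X$ is minimal of dimension $k$ in case (1),
and smooth and minimal of dimension $k$ or $k+4$ in case (2). After taking the
product with an abelian variety, we may assume that $X\in\cV$. In case (3) we
use Proposition~\ref{prop-big-system} with $\kappa=1$.

In each case, $P$ is nonnegative on all test monomials of degree $k$. By
Lemma~\ref{lem-test}, we can write
\[
P=aK^k+b\,(c_2-\lambda c_1^2)K^{k-2}\qquad(a,b\in\R).
\]
On the test monomial $x^{k-2}y_2$, the polynomial $K^k$ vanishes and
$c_2K^{k-2}$ is positive. Hence $b\ge0$. Now divide $P(X)\cdot\Omega\ge0$ by
$K_X^k\cdot\Omega$, and let the ratio defining $\lambda$ tend to its infimum.
This gives $a\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-numbers}]
Apply Theorem~\ref{thm-classes}~(1) with $k=n$. By
Theorem~\ref{thm-known}~(2), the constant $\lambda$ defined in its proof is at
least $n/(2(n+1))$, and so it equals this number. Thus
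$(c_2-\lambda c_1^2)K^{n-2}$ is a positive multiple of $\MY_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-anti}]
Take $x=[\PP^1]$. Use Proposition~\ref{prop-big-system} with $\kappa=-1$ for
weak Fano manifolds, and Proposition~\ref{prop-CY-system} for the other two
classes. As in the proof of Theorem~\ref{thm-classes}, a polynomial $P$ that is
nonnegative on one of these classes is nonnegative on all test monomials of
degree $k$. Lemma~\ref{lem-test} gives $P=ac_1^k+bc_1^{k-2}c_2$, and evaluation
on $x^{k-2}y_2$ gives $b\ge0$. This proves (2).

For (1), consider the $k$-dimensional weighted projective space
$F_l:=\PP(1,\ldots,1,l)$. It has quotient singularities and ample
anti-canonical divisor. Its total orbifold Chern class is $(1+h)^k(1+lh)$,
where $h=c_1(\cO(1))$. Hence
\[
\frac{c_1(F_l)^{k-2}c_2(F_l)}{c_1(F_l)^k}=\frac{kl+\binom k2}{(k+l)^2}
\longrightarrow0\qquad(l\to\infty).
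\]
Evaluating $P$ on the product of $F_l$ with an abelian variety of dimension
$n-k$, we obtain $a\ge0$. The converse follows from the nefness of $c_1$ and
Theorem~\ref{thm-known}~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-CY}]
Let $P'\in\R[s_2,s_3,\ldots]$ be the polynomial congruent to $P$ modulo $c_1$.
Then $P'\ne0$, and $P'$ vanishes on all multiples of $t_1$. Suppose that one of
the two assertions fails. A test monomial of Proposition~\ref{prop-CY-system}
without the factor $x$ is represented, up to a positive factor, by a variety of
the kind considered in that assertion. So $P'$ is nonnegative on all test
monomials of degree $k$. By Lemma~\ref{lem-test}, $P'$ is divisible by
$s_1^{k-2}$. Since $k\ge3$, this forces $P'=0$, a contradiction.
\end{proof}

\section{Further remarks}

\subsection{Smooth varieties of small dimension}
The dimension $k+4$ in Theorem~\ref{thm-CY} cannot be replaced by $k$ when $k$
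is even. Indeed, $\mathrm{td}_k(X)=\chi(\cO_X)\ge0$ for every smooth $k$-fold
with trivial canonical bundle, by the Beauville--Bogomolov decomposition.
Without the element $z$, our examples still give the following.

\begin{prop}
Let $2\le k\le n$. If $P\in\Lambda_k$ is nonnegative on all smooth minimal
$n$-folds, then $P$ is a polynomial in $c_1$ and the Pontryagin classes.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-CY-system}~(1), $P$ is nonnegative on the test
monomials without $z$. If $j\ge3$ is odd, then every monomial of degree $j$ in
$t_2,t_3,\ldots$ other than $t_j$ is divisible by some $t_i$ with $i$ odd and
$3\le i<j$. So the induction in the proof of Lemma~\ref{lem-test}, run over odd
$j$, shows that $P$ vanishes on the ideal $(t_3,t_5,t_7,\ldots)$. This means
that $P\in\R[s_1,s_2,s_4,s_6,\ldots]$.
\end{proof}

\begin{ques}
Does Theorem~\ref{thm-classes}~(2) hold for all $n\ge k+1$?
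\end{ques}

\subsection{The case where the canonical divisor is ample}
The dimension cannot be fixed in Theorem~\ref{thm-classes}~(3) in general. For
example, on smooth minimal fourfolds of general type, Kawamata--Viehweg
vanishing gives the inequality $\chi(X,2K_X)\ge0$, which involves $c_4$. When
$K_X$ is ample, there are many further inequalities whose constants depend on
the dimension \cite{DS17}. The quotients in Proposition~\ref{prop-big-system}
contain $K_X$-trivial rational curves, so they leave the following question
open.

\begin{ques}
Does the conclusion of Theorem~\ref{thm-classes} hold for the class of
projective manifolds with ample canonical divisor, of all dimensions $n\ge k$?
\end{ques}

\end{document}
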